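\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{The Topological Charge of Plastic Events in Glasses}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Plastic events in glasses are often accompanied by anti-vortices in two dimensions and by hyperbolic hedgehogs in three. The evidence comes from simulations, experiments and the ideal Eshelby inclusion. Here we prove an index theorem for a localized rearrangement of arbitrary internal structure in a random elastic solid. At distances large compared with the core and small compared with the sample, the topological charge is the sign of the determinant of an explicit matrix, provided this matrix is non-singular. The matrix depends only on the macroscopic stress drop and the effective moduli. In two dimensions every volume-preserving event has charge $-1$, for any anisotropy and any finite contrast of the disorder, and we find the exact dilatancy at which the charge becomes $+1$. In an isotropic three-dimensional solid, a volume-preserving event is always hyperbolic, its hedgehog charge is the sign of the Lode invariant, and at least a fraction $\sqrt{2/3}$ of its planar slices have charge $-1$. Finally, we show that $N$ slip events on a line generate exactly $N-1$ vortices, which alternate with the events. Several defect signatures reported in glasses are thus obtained from one matrix.
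\end{abstract}

\tableofcontents

\section{Introduction and Overview}\label{sec1}

A crystal deforms plastically through dislocations, whose topological charge fixes the slip that they carry. A glass has no lattice against which such a charge could be measured. Its plasticity is usually described by localized shear transformations \cite{argon,falk}, each surrounded by a long-ranged elastic field of the Eshelby type \cite{eshelby,maloney}.

In recent years, topology has entered this picture through the vector fields that describe vibration and deformation, as reviewed by Bera \emph{et al.} \cite{review} and by Baggioli, Falk and Kob \cite{perspective}. Anti-vortices in eigenvectors correlate with plastic events \cite{wu}, and anti-vortices in displacement fields mark the centers of shear transformations \cite{desmarchelier,rings}. In three dimensions, planar slices show an excess of negative charge in active regions \cite{slices}. Hedgehogs, by contrast, show no preferred sign, although the hyperbolic ones correlate best with soft spots \cite{hedgehog}. Along shear bands, vortices and anti-vortices form alternating chains \cite{bands,granular}.

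The theoretical support for these observations is much narrower. The charge $-1$ is known for an ideal inclusion with traceless eigenstrain in a homogeneous isotropic plane \cite{desmarchelier,rings}, and it has been seen numerically for soft inclusions in crystals \cite{huang}. A real event has an irregular and nonlinear core, may dilate, and sits in a disordered matrix. We know of no result that determines its charge. Both reviews ask for a common framework, and Ref.~\cite{review} leaves open whether the defects carry plasticity or only signal it. Recent work has turned to non-quantized defect densities, partly to avoid these ambiguities \cite{densities}.

\subsection{Scope and Organization of this Paper}

We show that the net charge around an isolated event is determined by its stress drop. Let $P$ be the drop of the average stress tensor multiplied by the sample volume. For a statistically isotropic solid in dimension $d=2$ or $3$, with bulk modulus $K$ and shear modulus $\mu$, the result is
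\begin{equation}\label{main}
\text{charge}=\sgn\det M,\qquad
M=P_{\rm dev}+\frac{2\mu}{d\,(K+\mu)}\,p\,I ,
\end{equation}
where $p=\tr P/d$ and $P_{\rm dev}=P-pI$. In two dimensions we also obtain $M$ for every anisotropic solid.

The rest of this section defines the model and credits the tools that we use. Section~\ref{sec2} constructs $M$ and classifies the defects of a homogeneous medium. Section~\ref{sec3} proves the index theorem in the presence of disorder and applies it to soft modes and shear bands. Section~\ref{sec4} discusses the limitations.

\subsection{Plastic Events in a Disordered Solid}\label{model}

We describe the glass by a stationary ergodic random field $C(x)$ of elastic moduli. These have the usual symmetries and satisfy
\[
c_0|\eps|^2\le \eps:C(x)\eps\le c_1|\eps|^2
\]
for all symmetric $\eps$. The ratio $c_1/c_0$ may be arbitrarily large, and no smoothness is assumed. The effective (homogenized) moduli are denoted by $\bar C$. The sample is the box $\Lambda_L=(-L,L)^d$. Either its walls are clamped, or it is periodic and the displacement has zero mean.

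An event is a change between two equilibrium states that obeys Hooke's law outside a ball $B_a(z)$. If $u$ and $\Delta\sigma$ are the increments of displacement and stress, this means
\begin{equation}\label{event}
\Div\Delta\sigma=0,\qquad \Delta\sigma=C\nabla u-\tau,\qquad
\operatorname{supp}\tau\subset B_a(z).
\end{equation}
The symmetric, square-integrable field $\tau$ is simply the deviation from Hooke's law. It is otherwise arbitrary, so the core may have any shape and any constitutive behavior. We write $\|\tau\|$ for its $L^2$ norm. The stress drop and the associated plastic strain, both multiplied by the volume, are
\begin{equation}\label{defP}
P=-\int_{\Lambda_L}\Delta\sigma\,dx,\qquad \eps=\bar C^{-1}P .
\end{equation}
In a disordered solid, $P$ generally differs from $\int\tau$.

The charge of a field that does not vanish on a circle or sphere is the degree of $u/|u|$ there. It is the winding number $q$ for $d=2$ and the hedgehog charge $Q$ for $d=3$. Coarse-graining at scale $\ell$ means convolution with a fixed smooth probability kernel, rescaled to have support in $B_\ell$.

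\subsection{Elastic Dipoles and Homogenization}

Several ingredients are established. The description of events and soft modes by their far-field dipoles is standard \cite{albaret,moriel}. The normal form of planar moduli in Sec.~\ref{planar} is due to Olver \cite{olver}. Our planar factorization is closely related to the Barnett--Lothe integral formalism \cite{ting}, in which the inverse acoustic tensor also appears.

Bella, Giunti and Otto showed that localized sources in random media have effective multipoles \cite{bgo}. Proposition~\ref{far} is a qualitative version of their result, adapted to a finite box and expressed through the stress drop. Its proof uses the regularity theorem of Gloria, Neukamm and Otto \cite{gno}. Lines of Eshelby quadrupoles were proposed as the origin of shear bands by Dasgupta \emph{et al.} \cite{dasgupta}, and vortices between shear transformations by \c{S}opu \emph{et al.} \cite{sopu}. The contribution of this paper is the determination of the charges, in Theorems~\ref{thm2d}, \ref{thm3d}, \ref{index} and \ref{chain}.

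\section{Topological Charge in the Effective Medium}\label{sec2}

We begin with an infinite homogeneous solid with moduli $\bar C$ and Green's function $G$. A point event with stress drop $P$ produces the dipole field
\[
(u_P)_i=-P_{jk}\,\partial_kG_{ij},
\]
which is odd and homogeneous of degree $1-d$. Its angular dependence is complicated, but its topology is that of a linear field.

\subsection{Factorization of the Dipole Field}

\begin{proposition}\label{factor}
Let $d=2$ with $\bar C$ arbitrary, or $d=3$ with $\bar C$ isotropic. There are a matrix $M$, linear in $P$, and a smooth symmetric positive-definite matrix function $W$, independent of $P$, such that
\begin{equation}\label{fact}
u_P(x)=|x|^{-d}\,W(x/|x|)\,Mx .
\end{equation}
For isotropic $\bar C$, the matrix $M$ is given by Eq.~\eqref{main}. If $\det M\neq0$, then $u_P$ has no zeros and its charge is $\sgn\det M$.
\end{proposition}

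\begin{proof}
The last statement follows from Eq.~\eqref{fact}. The matrices $(1-t)W+tI$ are positive definite for $0\le t\le1$, so $u_P$ can be deformed into $Mx$ on a sphere without creating a zero.

\emph{Isotropic case.} Let $\lambda=K-2\mu/d$ and $\vartheta=(\lambda+\mu)/(\lambda+2\mu)$. Write $x=rn$ with $|n|=1$, and set $S_2=2\pi$, $S_3=4\pi$. Differentiating Kelvin's solution \cite{mura} gives
\begin{equation}\label{kelvin}
u_P=\frac{1}{\mu S_d\,r^{d-1}}\Big[(1-\vartheta)Pn-\frac{\vartheta}{2}(\tr P)\,n+\frac{d\vartheta}{2}(n\cdot Pn)\,n\Big].
\end{equation}
Define
\[
\beta=\frac{1-\vartheta}{1-\vartheta+d\vartheta/2}=\frac{2\mu}{d(K+\mu)},\qquad M=P_{\rm dev}+\beta pI .
\]
The tangential part of the bracket is $1-\vartheta$ times that of $Mn$. Its radial component is $(1-\vartheta)\beta^{-1}n\cdot Mn$. Hence Eq.~\eqref{fact} holds with
\begin{equation}\label{Wiso}
W(n)=\frac{\beta^{-1}\,n\otimes n+(I-n\otimes n)}{S_d\,(\lambda+2\mu)} .
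\end{equation}

\emph{Planar anisotropic case.} Let $A(k)_{il}=\bar C_{ijlm}k_jk_m$ be the acoustic tensor, which is positive definite for $k\ne0$. Denote the average over unit vectors $n$ by $\langle\cdot\rangle$. Up to a constant, $G(x)=-\langle A(n)^{-1}\ln|n\cdot x|\rangle/2\pi$ \cite{ting,mura}. Therefore, as a principal value,
\begin{equation}\label{pv}
2\pi\,u_P(x)=\Big\langle\frac{A(n)^{-1}Pn}{n\cdot x}\Big\rangle .
\end{equation}
Let $\perp$ denote rotation by $\pi/2$, and put $\alpha=x\cdot n$, $\gamma=x^\perp\cdot n$. Then $x^\perp=\gamma n+\alpha n^\perp$. Since $A$ is quadratic,
\[
A(x^\perp)=\gamma^2A(n)+\gamma\alpha\,B(n)+\alpha^2A(n^\perp),
\]
where $B(n)=A(n+n^\perp)-A(n)-A(n^\perp)$.

Multiply Eq.~\eqref{pv} by $A(x^\perp)$. The only singular term is $P\langle\gamma^2n/\alpha\rangle$. We have $n=(\alpha x+\gamma x^\perp)/|x|^2$, and $\gamma^3/\alpha$ averages to zero by reflection symmetry, so $\langle\gamma^2n/\alpha\rangle=x/2$. It follows that
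\[
2\pi A(x^\perp)u_P(x)=\tfrac12Px+\big\langle[\gamma B(n)+\alpha A(n^\perp)]A(n)^{-1}Pn\big\rangle .
\]
The right-hand side is linear in $x$, and we call it $Mx$. Thus
\begin{equation}\label{fact2}
u_P(x)=\frac1{2\pi}A(x^\perp)^{-1}Mx .
\end{equation}
For isotropic moduli, $A(n^\perp)^{-1}/2\pi$ equals the matrix \eqref{Wiso}, so the two definitions of $M$ agree.
\end{proof}

\subsection{Vortices and Anti-vortices in Anisotropic Solids}\label{planar}

Proposition~\ref{factor} shows that a planar dipole with no zeros has charge $+1$ or $-1$. To decide between the two, we use a normal form. Let
\[
E_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
E_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\eps=vI+e_1E_1+e_2E_2 .
\]
A change of variables $x=Tx'$, $u'=T^{\mathsf T}u$ with $\det T=1$ sends $\eps$ to $T^{\mathsf T}\eps T$. It preserves zeros, winding numbers and $\det\eps=v^2-e_1^2-e_2^2$. We can choose $T$ so that
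\begin{equation}\label{normal}
\bar C=K\,I\otimes I+\mu_1E_1\otimes E_1+\mu_2E_2\otimes E_2,\qquad K,\mu_1,\mu_2>0 .
\end{equation}

To see this, diagonalize the quadratic forms $\eps:\bar C\eps$ and $\det\eps$ in a common basis $F_0,F_1,F_2$. Normalize it so that $F_0>0$, $\det F_0=1$ and $\det F_1=\det F_2=-1$. The choice $T=F_0^{-1/2}$ turns $F_0$ into $I$, and $F_1,F_2$ into an orthogonal pair of traceless matrices. A rotation then brings this pair to $E_1,\pm E_2$.

\begin{theorem}\label{thm2d}
In the coordinates of Eq.~\eqref{normal}, $M$ is a positive multiple of
\begin{equation}\label{M0}
M_0=Kv\,I+(K+\mu_2)e_1E_1+(K+\mu_1)e_2E_2 .
\end{equation}
Whenever the bracket below is non-zero, the charge is
\begin{equation}\label{q2d}
q=\sgn\big[K^2v^2-(K+\mu_2)^2e_1^2-(K+\mu_1)^2e_2^2\big].
\end{equation}
A non-zero plastic strain $\eps$ gives $q=-1$ in every stable planar solid if and only if $\det\eps\le0$.
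\end{theorem}

\begin{proof}
The moduli \eqref{normal} have the symmetry of the square, and the map $P\mapsto M$ commutes with this symmetry. The matrices $I$, $E_1$, $E_2$ and the antisymmetric unit matrix carry four different one-dimensional representations. Hence $P=pI+s_1E_1+s_2E_2$ is mapped to
\[
M=m_0pI+m_1s_1E_1+m_2s_2E_2
\]
for some constants $m_i$.

The acoustic tensor is
\begin{equation}\label{A}
A(k)=K\,k\otimes k+\mu_1\,E_1k\otimes E_1k+\mu_2\,E_2k\otimes E_2k .
\end{equation}
Let $D=\det A$. By symmetry, $\langle n_1^2/D\rangle=\langle n_2^2/D\rangle=\frac12\langle1/D\rangle$. Take $s_2=0$ and $x=(1,0)$. Equation~\eqref{pv} gives
\begin{align*}
2\pi(u_P)_1&=\Big\langle\frac{(p+s_1)[\mu_2n_1^2+(K+\mu_1)n_2^2]-(p-s_1)(K-\mu_1+\mu_2)n_2^2}{D}\Big\rangle\\
&=\langle1/D\rangle\,[\mu_1p+(K+\mu_2)s_1].
\end{align*}
By Eq.~\eqref{fact2}, the same quantity equals $M_{11}/\mu_2$. Therefore
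\[
m_0=\langle1/D\rangle\,\mu_1\mu_2,\qquad m_1=\langle1/D\rangle\,\mu_2(K+\mu_2).
\]
A rotation by $\pi/4$ exchanges $\mu_1$ and $\mu_2$ and leaves $\langle1/D\rangle$ unchanged, so $m_2=\langle1/D\rangle\mu_1(K+\mu_1)$. Substituting $p=2Kv$ and $s_i=2\mu_ie_i$ gives $M=2\mu_1\mu_2\langle1/D\rangle M_0$. This proves Eqs.~\eqref{M0} and \eqref{q2d}.

If $\eps\ne0$ and $v^2\le e_1^2+e_2^2$, the bracket in Eq.~\eqref{q2d} is strictly negative. If $v^2>e_1^2+e_2^2$, it is positive in an isotropic solid with small enough $\mu/K$.
\end{proof}

The condition $\det\eps\le0$ covers every volume-preserving event. It also covers every slip, with or without opening. For an isotropic solid, Eq.~\eqref{q2d} becomes a criterion on the measured stress drop:
\begin{equation}\label{threshold}
q=-1\quad\Longleftrightarrow\quad |p|<\Big(1+\frac K\mu\Big)\sqrt{s_1^2+s_2^2}.
\end{equation}
An event therefore has charge $+1$ only if its pressure change exceeds $1+K/\mu$ times its shear stress drop.

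\subsection{Hedgehogs and Planar Slices in Three Dimensions}

Three descriptors are used for point defects in three dimensions: the charge $Q$, the radial or hyperbolic character, and the winding numbers of projections onto planes \cite{slices,hedgehog}. All three can be read from $M$. We call the dipole radial if $M$ is definite, and hyperbolic if $M$ has eigenvalues of both signs. For a plane through the event with unit normal $m$, let $q(m)$ be the winding number of the in-plane part of $u_P$.

\begin{theorem}\label{thm3d}
In an isotropic three-dimensional solid,
\[
Q=\sgn\det M,\qquad q(m)=\sgn\,(m\cdot\adj M\,m),
\]
whenever the respective arguments are non-zero. Here $\adj$ denotes the adjugate. If $\tr\eps=0$ and $\eps\neq0$, then:
\begin{enumerate}
\item[(a)] the dipole is hyperbolic, and $Q=\sgn\det\eps$ when $\det\eps\ne0$;
\item[(b)] among any three orthogonal planes, at least one has $q=-1$;
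\item[(c)] the fraction of orientations $m$ with $q(m)=-1$ is at least $\sqrt{2/3}$. The bound is attained for uniaxial strain, and the fraction is $1$ for simple shear.
\end{enumerate}
\end{theorem}

\begin{proof}
The formula for $Q$ is Proposition~\ref{factor}. Let $\Pi$ be the projection onto the plane. For $n$ in the plane, the matrix \eqref{Wiso} commutes with $\Pi$. The projected field is thus a positive-definite matrix times $\Pi M\Pi x$. The determinant of $\Pi M\Pi$ on the plane is $m\cdot\adj M\,m$, which gives $q(m)$.

For traceless strain, $M=2\mu\eps$, and (a) follows. Statement (b) follows from $\tr\adj M=-\frac12\tr M^2<0$.

For (c), note that $q(m)$ is unchanged when $M$ is multiplied by a non-zero number. We may therefore take the eigenvalues to be $1,-s,-(1-s)$ with $0\le s\le1$. Then $\adj M$ has eigenvalues $s(1-s),-(1-s),-s$. For $s=0$ or $1$, which is simple shear, almost every plane has $q=-1$.

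For $0<s<1$, use the coordinates $y=(m_2,m_3)/m_1$. The uniform distribution of $m$ has density $(1+|y|^2)^{-3/2}/2\pi$. The planes with $q=+1$ fill the ellipse
\[
\frac{y_1^2}{s}+\frac{y_2^2}{1-s}<1,
\]
whose area is $\pi\sqrt{s(1-s)}\le\pi/2$. The density decreases with $|y|$, so the weight of the ellipse is at most that of the centered disc of area $\pi/2$. This weight is $1-\sqrt{2/3}$, with equality for $s=1/2$.
\end{proof}

Simple shear has $\det\eps=0$ and lies exactly on the boundary between $Q=+1$ and $Q=-1$. An arbitrarily small traceless perturbation can select either sign. The hyperbolic character and the negative slices survive such perturbations. This offers an explanation of why Ref.~\cite{hedgehog} finds no preferred sign of $Q$, whereas Ref.~\cite{slices} finds a clear negative bias.

\section{Topological Charge in Disordered Solids}\label{sec3}

We now return to the random solid of Sec.~\ref{model}. Its strain field does not approach that of the effective medium, because the local moduli distort it by a finite relative amount at every distance. The displacement does converge, and this is enough to fix the charge.

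\subsection{The Index Theorem}

Let $s_{\min}$ denote the smallest singular value of a matrix.

\begin{theorem}\label{index}
Let $d=2$, or let $d=3$ with $\bar C$ isotropic. For almost every realization of the disorder, every $a,\eta>0$ and every sufficiently small $\delta>0$, there is an $R_0$ with the following property. Let $R\ge R_0$ and $L\ge R_0R$, and consider any event \eqref{event} with core $B_a(0)$ and
\begin{equation}\label{nondeg}
s_{\min}\big(M(P)\big)\ge\eta\,\|\tau\|>0 .
\end{equation}
Then the displacement coarse-grained at scale $\delta R$ has no zero on $|x|=R$, and its charge there is
\[
\sgn\det M(P).
\]
For $d=2$, the same holds without any coarse-graining. For $d=3$, the slice formula of Theorem~\ref{thm3d} holds on the great circle normal to $m$, provided Eq.~\eqref{nondeg} holds for the restriction of $M$ to that plane.
\end{theorem}

Condition \eqref{nondeg} keeps the event away from the threshold, and excludes events whose stress drop is negligible compared with their internal activity. The radius $R_0$ is the same for all events that satisfy it. Since the charge is non-zero, the coarse-grained displacement must vanish somewhere inside the ball. Every such event therefore carries a defect.

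\subsection{Large-scale Regularity}

We call $v$ \emph{$C$-harmonic} if $\Div(C\nabla v)=0$. Adding the constant tensor $\xi\mapsto\frac{c_0}{2}[(\tr\xi)I-\xi^{\mathsf T}]$ to $C$ does not change this operator, and makes the coefficients pointwise elliptic on all matrices. The standard theory of elliptic systems thus applies. It provides the energy estimate, Caccioppoli's inequality and, for $d=2$, interior H\"older estimates that depend only on $c_0$ and $c_1$ \cite{giaquinta}.

We use three further published facts, each valid almost surely.

\begin{enumerate}
\item[(H1)] For each matrix $\xi$ there is a corrector $\chi_\xi$ such that $\xi x+\chi_\xi$ is $C$-harmonic in $\R^d$. As $R\to\infty$, $R^{-1}\chi_\xi(R\,\cdot)\to0$ in $L^2_{\rm loc}$ modulo constants \cite{jko,gno}.
\item[(H2)] Suppose that $R_k\to\infty$, that $V_k\rightharpoonup V$ in $H^1$ on a bounded open set, and that $\Div(C(R_k\cdot)\nabla V_k)$ does not depend on $k$. Then $C(R_k\cdot)\nabla V_k\rightharpoonup\bar C\nabla V$ in $L^2$ \cite{jko}.
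\item[(H3)] There is a stationary, almost surely finite radius $r_*(z)$ with the following property \cite[Theorem~1]{gno}. If $r\ge a\ge r_*(z)$ and $v$ is $C$-harmonic in $B_r(z)$, then
\[
\fint_{B_a(z)}|\nabla v|^2\lesssim\fint_{B_r(z)}|\nabla v|^2 .
\]
\end{enumerate}
Here $\fint$ is an average. Throughout, $\lesssim$ hides constants that depend only on $d$, $c_0$, $c_1$ and $a$.

In the next two statements, $R_k\to\infty$, $z_k/R_k\to y_0$ and $r_*(z_k)\le a$.

\begin{lemma}\label{local}
Let $v_k$ be $C$-harmonic in $B_{\varrho R_k}(z_k)$ for some $\varrho>0$, and set $V_k(y)=v_k(R_ky)/R_k$. Suppose that $\nabla V_k\rightharpoonup\nabla V$ in $L^2$ near $y_0$. Then, with $\xi=\nabla V(y_0)$,
\[
\|\nabla v_k-\xi-\nabla\chi_\xi\|_{L^2(B_a(z_k))}\to0 .
\]
\end{lemma}

\begin{proof}
By (H2), $V$ solves a constant-coefficient elliptic system and is smooth near $y_0$. The field $w_k=v_k-\xi x-\chi_\xi$ is $C$-harmonic. For small fixed $t$, (H3) and Caccioppoli's inequality give
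\[
\fint_{B_a(z_k)}|\nabla w_k|^2\lesssim\fint_{B_{tR_k}(z_k)}|\nabla w_k|^2
\lesssim\frac1{t^2}\inf_{c\in\R^d}\fint_{B_{2t}(z_k/R_k)}\Big|\frac{w_k(R_ky)}{R_k}-c\Big|^2dy .
\]
By Rellich's theorem and (H1), $w_k(R_ky)/R_k$ converges to $V(y)-\xi y$ in $L^2$ modulo constants. By Taylor's theorem, the limit of the right-hand side is $O(t^2)$. Letting $t\to0$ proves the claim.
\end{proof}

\subsection{From the Stress Drop to the Far Field}

\begin{proposition}\label{far}
Let $u_k$ be events with cores $B_a(z_k)$ in boxes of size $L_k$, where $L_k/R_k\to\infty$ and $\|\tau_k\|\le1$. Their stress drops satisfy $|P_k|\lesssim1$. If $P_k\to P$, then
\[
U_k(y):=R_k^{d-1}u_k(R_ky)\longrightarrow u_P(y-y_0)
\]
in $L^2_{\rm loc}(\R^d\setminus\{y_0\})$. For $d=2$ the convergence is locally uniform away from $y_0$.
\end{proposition}

\begin{proof}
For a matrix field $f$, let $v$ solve $\Div(C\nabla v-f)=0$ with the same boundary conditions as $u$. The symmetry of $C$ gives the reciprocity relation
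\begin{equation}\label{recip}
\int f:\nabla u=\int\tau:\nabla v .
\end{equation}

\emph{Step 1: the stress drop.} Let $h_k=\xi x+\chi^{(k)}$ be $C$-harmonic in the box, with $\chi^{(k)}$ clamped or periodic. Equilibrium gives $\int\Delta\sigma:\nabla\chi^{(k)}=0$. Harmonicity of $h_k$ gives $\int\nabla u_k:C\nabla h_k=0$. Hence
\[
P_k:\xi=-\int\Delta\sigma:\nabla h_k=\int\tau_k:\nabla h_k .
\]
The energy estimate and (H3) imply $\|\nabla h_k\|_{L^2(B_a(z_k))}\lesssim|\xi|$, so $|P_k|\lesssim1$. By (H2), $h_k(L_ky)/L_k$ converges weakly to $\xi y$, up to a constant. Lemma~\ref{local}, applied with $L_k$ in place of $R_k$, then yields
\begin{equation}\label{Pcorr}
P_k:\xi=\int\tau_k:(\xi+\nabla\chi_\xi)+o(1).
\end{equation}

\emph{Step 2: decay.} We drop the index $k$ in this step. Let $a\le r\le L/2$, and let $f$ vanish in $B_r(z)$. Then $v$ is $C$-harmonic in that ball, and $\|\nabla v\|\lesssim\|f\|$. By (H3), $\|\nabla v\|_{L^2(B_a(z))}\lesssim r^{-d/2}\|f\|$. Since $f$ is otherwise arbitrary, Eq.~\eqref{recip} gives
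\begin{equation}\label{decay}
\|\nabla u\|_{L^2(\Lambda_L\setminus B_r(z))}\lesssim r^{-d/2}.
\end{equation}
Let $\bar u$ be the mean of $u$ over $\Lambda_L\setminus B_{L/4}(z)$. By Poincar\'e's inequality and Eq.~\eqref{decay}, the means of $u$ over consecutive dyadic shells of radius about $r$ differ by $O(r^{1-d})$. Summing over the shells, we find for $a\le r\le L/4$
\begin{equation}\label{shell}
\Big(\fint_{B_{2r}(z)\setminus B_r(z)}|u-\bar u|^2\Big)^{1/2}\lesssim r^{1-d}.
\end{equation}

We also have $|\bar u|\lesssim L^{1-d}$. For clamped walls, this follows from Eq.~\eqref{decay} and Poincar\'e's inequality in the outer region. For a periodic box, we sum Eq.~\eqref{shell} over the shells, and use Eq.~\eqref{decay} in the outer region and $\|\nabla u\|\lesssim1$ in the core. This gives $\int_{\Lambda_L}|u-\bar u|\lesssim L$, and the bound follows because $u$ has zero mean.

Consequently $U_k$ is bounded in $H^1_{\rm loc}(\R^d\setminus\{y_0\})$. Any weak limit $U$ has shell averages that tend to zero at infinity.

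\emph{Step 3: identification of the limit.} Let $f$ be smooth and compactly supported away from $y_0$. Let $v_k$ be the response to $f(x/R_k)$, and set $V_k(y)=v_k(R_ky)/R_k$. The gradients $\nabla V_k$ are bounded in $L^2$. By (H2), they converge weakly to the unique square-integrable gradient $\nabla V$ with $\Div(\bar C\nabla V-f)=0$ in $\R^d$. Put $\xi=\nabla V(y_0)$. Equation~\eqref{recip}, Lemma~\ref{local} and Eq.~\eqref{Pcorr} give
\[
\int f:\nabla U_k\,dy=\int\tau_k:\nabla v_k\,dx
=\int\tau_k:(\xi+\nabla\chi_\xi)\,dx+o(1)\longrightarrow P:\nabla V(y_0).
\]
By reciprocity in the homogeneous medium, the last expression equals $\int f:\nabla u_P(\cdot-y_0)$. Thus $U-u_P(\cdot-y_0)$ is constant, and the constant vanishes by Step~2. Rellich's theorem gives strong $L^2_{\rm loc}$ convergence of the whole sequence.

For $d=2$, each $U_k$ solves a homogeneous elliptic system away from $y_0$, with ellipticity constants independent of $k$. The interior H\"older estimate makes the sequence locally equicontinuous. The convergence is therefore locally uniform.
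\end{proof}

\begin{proof}[Proof of Theorem~\ref{index}]
Enlarge $a$ so that $a\ge r_*(0)$, and normalize $\|\tau\|=1$. The stress drops then lie in a bounded set. By Eqs.~\eqref{fact} and \eqref{nondeg}, $|u_P|\ge c\eta$ on the unit sphere, where $c>0$ depends only on $\bar C$. Choose $\delta$ so small that, for every $P$ in the bounded set, coarse-graining at scale $\delta$ changes $u_P$ on this sphere by less than $c\eta/2$.

Suppose that no $R_0$ exists. There is then a sequence of counterexamples with $R_k\to\infty$ and $L_k/R_k\to\infty$. Along a subsequence, $P_k\to P$ with $s_{\min}(M(P))\ge\eta$. By Proposition~\ref{far}, the coarse-grained $U_k$ converge uniformly on the unit sphere to the coarse-grained $u_P$. For $d=2$, the fields $U_k$ themselves converge uniformly to $u_P$.

For large $k$, these fields differ from $u_P$ by less than $\min|u_P|$ on the sphere. They therefore have no zero there, and their degree is that of $u_P$. By Proposition~\ref{factor}, it equals $\sgn\det M(P)=\sgn\det M(P_k)$, which is a contradiction. The same argument applies to the projected fields on great circles, after passing to a subsequence along which the normals converge.
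\end{proof}

\subsection{Soft Modes and Non-affine Displacement Fields}

The theorem also covers the mode that precedes an event. Suppose that loading changes the incremental moduli in the core from $C$ to $C+\delta C$, until a mode $\psi$ reaches zero frequency. Then $\psi$ satisfies Eq.~\eqref{event} with $\tau=-\delta C\,\nabla\psi$. Under condition \eqref{nondeg}, its charge is $\sgn\det M(P_\psi)$, where $P_\psi$ is the stress drop of the mode.

As a simple instability is approached, the lowest eigenvector tends to $\psi$. The normalized non-affine displacement also aligns with $\psi$, provided the affine force is not orthogonal to it \cite{maloney}. In a fixed box, convergence in $L^2$ implies uniform convergence after coarse-graining. Both coarse-grained fields therefore inherit the charge of $\psi$ close to the instability. The arbitrary sign of an eigenvector leaves $q$ and the hyperbolic character unchanged, but reverses $Q$, as noted in Ref.~\cite{hedgehog}.

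\subsection{Defect Chains and Shear Bands}

We finally consider several events in two dimensions. In the effective medium, events at distinct points $y_1,\dots,y_N$ produce the field
\[
U(y)=\sum_{j=1}^N u_{P_j}(y-y_j).
\]

\begin{theorem}\label{chain}
Let $\bar C$ be any stable planar elasticity tensor.
\begin{enumerate}
\item[(a)] Suppose that each $\eps_j$, and their sum, is non-zero and has non-positive determinant. Then the winding number is $-1$ around each event and also around the whole cluster. The zeros of $U$ have total charge $N-1$.
\item[(b)] Suppose that the events lie on a line with normal $m$, and that
\[
\eps_j=\tfrac12w_j\,(b\otimes m+m\otimes b)
\]
with a common slip vector $b\neq0$ and arbitrary strengths $w_j>0$. Then $U$ has exactly $N-1$ zeros in the plane. They lie on the line, one between each pair of consecutive events, and each has charge $+1$.
\end{enumerate}
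\end{theorem}

\begin{proof}
(a) Near $y_j$, the $j$-th term dominates. At large distances, $U=u_{\sum P_j}+O(|y|^{-2})$. Theorem~\ref{thm2d} gives the winding number $-1$ in both cases. Additivity of the degree leaves $-1-(-N)=N-1$ for the region between the small circles and the large one.

(b) The change of variables of Sec.~\ref{planar} preserves the hypotheses, so we may assume Eq.~\eqref{normal}. Let $\eps=\frac12(b\otimes m+m\otimes b)$ and $P=\bar C\eps$. Since $\det\eps\le0$, the field $u_P$ has no zeros and part (a) applies.

Equation~\eqref{A} implies $\adj A(x^\perp)=A(x)$. By Eq.~\eqref{fact2} and Theorem~\ref{thm2d}, $u_P(x)$ is therefore a smooth positive scalar times $A(x)M_0x$, where $M_0=K\eps+\mu_2e_1E_1+\mu_1e_2E_2$. For $i=1,2$ define
\[
h=m\cdot x,\quad X_0=b\cdot x,\quad X_i=b\cdot E_ix,\quad Y_i=x\cdot E_ix,\quad Z_i=m\cdot E_ix .
\]
We have $\eps x=\frac12(hb+X_0m)$, $e_i=\frac12b\cdot E_im$ and $E_1x\cdot E_2x=0$. Hence
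\begin{align*}
x\cdot M_0x&=KhX_0+\mu_2e_1Y_1+\mu_1e_2Y_2,\\
E_1x\cdot M_0x&=\tfrac12K(hX_1+X_0Z_1)+\mu_2e_1|x|^2,\\
E_2x\cdot M_0x&=\tfrac12K(hX_2+X_0Z_2)+\mu_1e_2|x|^2 .
\end{align*}
Expansion in components also gives the identities
\[
2e_2Y_2+X_1Z_1=2e_1Y_1+X_2Z_2=hX_0,\qquad e_1X_1+e_2X_2=\tfrac12|b|^2h .
\]
Multiply the three scalar products by $KX_0$, $\mu_1X_1$ and $\mu_2X_2$, respectively, and add them. The result is
\begin{equation}\label{positive}
b\cdot A(x)M_0x=h\Big[K^2X_0^2+\frac{K\mu_1}2(X_0^2+X_1^2)+\frac{K\mu_2}2(X_0^2+X_2^2)+\frac{\mu_1\mu_2}2|b|^2|x|^2\Big].
\end{equation}
The bracket is strictly positive for $x\neq0$.

Place the origin on the line. By Eq.~\eqref{positive}, $b\cdot U(y)$ equals $m\cdot y$ times a smooth positive function. There are thus no zeros off the line. On the line, write $y=te$ and $y_j=t_je$, with $e$ a unit tangent. Since $u_P$ is odd and homogeneous of degree $-1$,
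\begin{equation}\label{online}
U(te)=u_P(e)\sum_j\frac{w_j}{t-t_j}.
\end{equation}
The sum has a strictly negative derivative. It has one simple zero between each pair of consecutive poles and no other zeros.

At each zero, the tangential derivative of $U$ is non-zero and orthogonal to $b$, while the normal derivative of $b\cdot U$ is positive. The Jacobian is invertible, so the charge is $\pm1$. The $N-1$ charges add up to $N-1$ by part (a), so all of them equal $+1$.
\end{proof}

The alternating chain persists in the disordered solid. Take events as in Proposition~\ref{far} at sites $z_j$ with $z_j/R\to y_j$, and let the stress drops that they would produce individually tend to the $P_j$. The requirement $r_*(z_j)\le a$ is met by a fraction of sites that tends to one as $a$ grows. By linearity, the rescaled displacement converges locally uniformly to $U$ away from the $y_j$.

Now fix a large disc, and small discs around the $N$ events and the $N-1$ zeros of $U$. For large $R$ and $L/R$, the rescaled displacement has no zero in the large disc outside the small ones. Its winding numbers around the small discs are $-1,+1,-1,\dots,+1,-1$.

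Although a winding number ignores the amplitude of the field \cite{perspective}, the positions of the vortices retain it. If $t_1^*,\dots,t_{N-1}^*$ are the zeros of Eq.~\eqref{online}, a partial-fraction expansion gives
\[
\frac{w_j}{\sum_iw_i}=\frac{\prod_{k}(t_j-t_k^*)}{\prod_{i\ne j}(t_j-t_i)} .
\]
The positions of the defects along the band thus determine the relative strengths of all its events.

\section{Concluding Remarks}\label{sec4}

The anti-vortex of a shear transformation does not depend on the idealizations of the Eshelby model. For an isolated event in a random elastic solid, the net charge is fixed by the stress drop and the effective moduli. The same matrix $M$ governs planar winding numbers, hedgehog charges, hyperbolicity, slice statistics and shear-band chains.

\subsection{Advances and Limitations}

Within this model, the results answer the question of whether the defects are carriers or signatures of plasticity. They are unavoidable, because every non-degenerate event produces one. They do not carry plastic strain in the way that dislocations do. The charge is unchanged when the plastic strain is multiplied by a positive number, and a cluster of $N$ shear events has the same net charge as a single event. The compensating vortices are forced to exist in a matrix that remains purely elastic.

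The charge also depends on the field that is analyzed. The optical-vortex experiments described in Ref.~\cite{review} use cage-relative displacements. With $\zeta=x_1+ix_2$ and $S=s_1+is_2$, Eq.~\eqref{kelvin} reads
\[
2\pi\mu\,u_P=\Big(1-\frac\vartheta2\Big)\frac S\zeta+(1-\vartheta)\frac p{\bar\zeta}+\frac\vartheta2\,\frac{\bar S\zeta}{\bar\zeta^{2}} .
\]
This field is biharmonic. For $|\zeta|>\ell$, subtracting its mean over a circular cage of radius $\ell$ leaves exactly
\[
-\frac{\ell^2}{4}\nabla^2u_P=\frac{\vartheta\,\ell^2\,\bar S}{2\pi\mu\,\bar\zeta^{3}} .
\]
In the isotropic effective medium, the cage-relative field of any event with $S\neq0$ therefore has net charge $+3$.

Several limitations should be kept in mind. The theorem concerns a continuum that is linear and uniformly stable outside the cores, and it gives no numerical value for $R_0$. It determines the net charge inside a large loop, and does not place a zero inside the core. A background displacement from other sources can change that charge once it is comparable to the field of the event. We have not treated extended phonon-like modes, Burgers rings, or defect chains that exist before any slip has occurred.

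\subsection{Open Questions}

Equation~\eqref{threshold} and Theorem~\ref{thm3d} contain no adjustable parameters, and can be tested event by event in quasistatic simulations. Such tests would show how small $R_0$ is in a particle model. On the theoretical side, Proposition~\ref{far} also holds in anisotropic three-dimensional solids. There the odd symmetry of $u_P$ forces an odd charge whenever $u_P$ has no zeros, but we have not determined which values occur. A further problem is the charge statistics at a finite density of events, where no loop encloses one event while remaining far from all the others.

\section{Disclosure statement}
All results are analytical. No simulations or experiments were performed.

\end{document}
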